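\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Cofree}{\mathsf{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\csym}{\mathfrak{C}\mathit{Sym}}
\newcommand{\ysym}{\mathcal{Y}\mathit{Sym}}

\title{Cofree compositions from the distributive law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cofree coalgebra, composition of coalgebras, primitive element, painted tree}

\begin{document}

\begin{abstract}
Forcey, Lauve, and Sottile showed that composing two connected graded cofree coalgebras gives a cofree coalgebra, and they identified its primitive elements. We obtain their theorem by distributing tensor products over direct sums: the composition and a suitable tensor coalgebra expand to the same space with the same coproduct. The proof has no recursion and no cases. We finish with a count of the primitive elements and a converse.
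\end{abstract}

\maketitle

\section{Introduction}

The Hopf algebras of permutations and of planar binary trees have cofree underlying coalgebras \citep{AS05,AS06}. Grafting a forest onto a binary tree, and recording where the graft was made, produces the painted trees that index vertices of multiplihedra. \citet{FLS11} turned this grafting into an operation on graded coalgebras, the composition $\calD\circ\calC$. Their main theorem says that $\calD\circ\calC$ is cofree when $\calC$ and $\calD$ are, and it describes the primitive elements. \citet{For11} discusses its application to painted trees, and \citet{BFRS} extend the coalgebras of painted trees to faces of polytopes.

The theorem is announced in \citet[Theorem~3.3]{FLS11} and proved in \citet[Theorem~2.4]{FLS13}; we know of no other proof. That proof defines a map from $\calD\circ\calC$ to a tensor coalgebra by recursion, using four overlapping rules for breaking a tensor into smaller ones. It then matches the places at which the two sides can be cut. The consistency of the rules and the bijectivity of the map are left for the reader to verify.

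In Section~\ref{sec:main} we dispense with the recursion, and so with both verifications. Rather than factor the elements of $\calD\circ\calC$, we expand the tensor coalgebra until it takes the shape of $\calD\circ\calC$. Bijectivity is then the distributive law, and the two coproducts are given by one formula. The resulting isomorphism is that of Forcey, Lauve, and Sottile, and the observation that the cuts correspond is theirs. The expansion is classical. It is the identity $(v+u)^*=v^*(uv^*)^*$ for words, which underlies Lazard's elimination theorem; see \citet{LW95} for tensor algebras. \citet[Theorem~3.8]{AM14} use a similar regrouping of tensor factors for Hadamard products of free monoids in species.

The proof needs only the definitions in Section~\ref{sec:prelim}. In Section~\ref{sec:converse}, which it does not use, we show that cofreeness of both factors is also necessary.

\section{Preliminaries}\label{sec:prelim}

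The ground field $\K$ is arbitrary. Gradings are by nonnegative integers, $|x|$ is the degree of a homogeneous element $x$, and graded pieces may be infinite-dimensional. We use Sweedler's notation $\Delta(c)=\sum_{(c)}c'\otimes c''$.

\subsection{Cofree coalgebras}

A graded coalgebra is \emph{connected} if its degree zero part is spanned by a group-like element $1$. An element $p$ is then \emph{primitive} if $\Delta(p)=1\otimes p+p\otimes1$.

For a vector space $X$, let $\Cofree(X):=\bigoplus_{r\geq0}X^{\otimes r}$, and write its pure tensors as words $x_1\cdots x_r$. This is a coalgebra under \emph{deconcatenation},
\[
 \Delta(x_1\cdots x_r)\ =\ \sum_{i=0}^r x_1\cdots x_i\otimes x_{i+1}\cdots x_r\,,
\]
with counit the coefficient of the empty word $1$. Its space of primitive elements is $X$, since for $r\geq2$ the component $X^{\otimes r}\to X\otimes X^{\otimes(r-1)}$ of $\Delta$ is injective.

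If $X$ is graded and $X_0=0$, then $\Cofree(X)$ is a connected graded coalgebra, with degrees adding along words. As in \citet{FLS11}, a connected graded \emph{cofree} coalgebra is one of this form. (Allowing isomorphisms that ignore the grading gives no new examples, by Lemma~\ref{lem:retract}.)

\subsection{Composition of coalgebras}

The \emph{composition} of graded coalgebras $\calC$ and $\calD$ is the space
\[
 \calD\circ\calC\ :=\ \bigoplus_{n\geq0}\calD_n\otimes\calC^{\otimes(n+1)},
\]
graded by total degree. We write its pure tensors as $d\circ(c_0,\dots,c_n)$, where $|d|=n$. The coproduct of such a tensor is
\begin{equation}\label{eq:comp}
 \sum_{i=0}^n\ \sum_{\substack{(d)\\|d'|=i}}\ \sum_{(c_i)}\
 d'\circ(c_0,\dots,c_{i-1},c_i')\ \otimes\ d''\circ(c_i'',c_{i+1},\dots,c_n)\,,
\end{equation}
and its counit is $\varepsilon(d)\,\varepsilon(c_0)\cdots\varepsilon(c_n)$.

\section{Cofree Compositions}\label{sec:main}

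\subsection{The composition as a tensor coalgebra}

Let $\calC=\Cofree(V)$ and $\calD=\Cofree(W)$ be connected graded cofree coalgebras, so that $V$ and $W$ are their spaces of primitive elements. Set
\[
 U\ :=\ \bigoplus_{m\geq1}W_m\otimes\calC^{\otimes(m-1)},
\]
graded by total degree.

\begin{theorem}[Forcey, Lauve, and Sottile]\label{thm:main}
The composition $\calD\circ\calC$ is cofree. Specifically, $\calD\circ\calC\simeq\Cofree(V\oplus U)$ as graded coalgebras, and the primitive elements of $\calD\circ\calC$ are spanned by
\begin{equation}\label{eq:prim}
 1\circ(\gamma)\qquad\text{and}\qquad\delta\circ(1,c_1,\dots,c_{m-1},1)\,,
\end{equation}
for $\gamma\in V$, $m\geq1$, $\delta\in W_m$, and $c_1,\dots,c_{m-1}\in\calC$.
\end{theorem}

\begin{proof}
We show that both sides are the space $\calE:=\bigoplus_{k\geq0}\calC\otimes(U\otimes\calC)^{\otimes k}$ with the coproduct
\begin{equation}\label{eq:common}
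 a_0u_1a_1\cdots u_ka_k\ \longmapsto\
 \sum_{j=0}^k\sum_{(a_j)}\ a_0u_1\cdots u_ja_j'\ \otimes\ a_j''u_{j+1}\cdots u_ka_k\,,
\end{equation}
where $a_j\in\calC$ and $u_j\in U$.

Expand the tensor powers of $V\oplus U$ and sort the summands by their number $k$ of factors $U$. These factors separate $k+1$ runs of factors $V$, of arbitrary lengths. Summing over the lengths turns each run into $\Cofree(V)=\calC$, so $\Cofree(V\oplus U)=\calE$. Every cut of a word falls in exactly one run, possibly at its end, so deconcatenation is~\eqref{eq:common}.

Now expand $\calD_n$ as the direct sum of the spaces $W_{m_1}\otimes\dots\otimes W_{m_k}$ with $m_1+\dots+m_k=n$. Reordering tensor factors and using $U\otimes\calC=\bigoplus_{m\geq1}W_m\otimes\calC^{\otimes m}$, we get
\[
 \calD\circ\calC\ =\ \bigoplus_{k\geq0}\ \bigoplus_{m_1,\dots,m_k\geq1}
 \calC\otimes(W_{m_1}\otimes\calC^{\otimes m_1})\otimes\dots\otimes(W_{m_k}\otimes\calC^{\otimes m_k})\ =\ \calE\,.
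\]
Here $(\delta_1\cdots\delta_k)\circ(c_0,\dots,c_n)$ becomes $a_0u_1a_1\cdots u_ka_k$ with
\[
 a_j=c_{i_j}\,,\qquad u_j=\delta_j\otimes c_{i_{j-1}+1}\otimes\dots\otimes c_{i_j-1}\,,
 \qquad i_j:=|\delta_1\cdots\delta_j|\,.
\]
The coproduct of $\delta_1\cdots\delta_k$ has one term for each $j=0,\dots,k$, whose left factor has degree $i_j$. For this term,~\eqref{eq:comp} splits $c_{i_j}=a_j$, and sends $\delta_1,\dots,\delta_j$ and the earlier $c$'s to the left and the rest to the right. This is again~\eqref{eq:common}.

Both identifications preserve degree, and both counits are $\varepsilon_\calC$ on the summand $k=0$ and zero on the others. Finally, the primitive space $V\oplus U$ of $\Cofree(V\oplus U)$ is spanned by the elements $a_0=\gamma$ with $k=0$ and $1u_11$ with $k=1$. These are the tensors~\eqref{eq:prim}.
\end{proof}

\begin{remark}
The proof chooses no bases and applies unchanged over any commutative ring. It does not assume that~\eqref{eq:comp} is coassociative; for cofree factors this is a consequence.
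\end{remark}

\subsection{Examples}

\begin{example}
If $|\delta_1|=3$ and $|\delta_2|=2$, then the regrouping reads
\[
 (\delta_1\delta_2)\circ(c_0,\dots,c_5)\ =\
 c_0\ [\delta_1\otimes c_1\otimes c_2]\ c_3\ [\delta_2\otimes c_4]\ c_5\,.
\]
The coproduct never splits $c_1$, $c_2$, or $c_4$, which is why each bracket acts as a single letter.
\end{example}

\begin{example}
The divided power coalgebra $\csym$ is cofree on one element of degree $1$. When $\calD=\csym$, the space $U$ is therefore spanned by one element $y$ of degree $1$. Taking also $\calC=\csym=\Cofree(\K x)$, we find that $\csym\circ\csym$ is the coalgebra of words in $x$ and $y$. The basis element that \citet{FLS11} index by the integer composition $(b_0,\dots,b_k)$ is the word $x^{b_0-1}yx^{b_1-1}\cdots yx^{b_k-1}$. Deconcatenating $yxx$ gives their formula
\[
 \Delta(F_{1,3})\ =\ F_1\otimes F_{1,3}+F_{1,1}\otimes F_3+F_{1,2}\otimes F_2+F_{1,3}\otimes F_1\,.
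\]
\end{example}

\subsection{Enumeration}

Suppose that the graded pieces of $V$ and $W$ are finite-dimensional, and let $V(t)$, $W(t)$, and $C(t)$ be the Hilbert series of $V$, $W$, and $\calC$. By Theorem~\ref{thm:main}, the primitive elements of $\calD\circ\calC$ have Hilbert series
\[
 P(t)\ =\ V(t)+\frac{W(tC(t))}{C(t)}\,.
\]
For painted trees, $\calC$ and $\calD$ are both the coalgebra $\ysym$ of binary trees. Then $C(t)$ is the Catalan series and $V(t)=W(t)=tC(t)$, so
\[
 P(t)\ =\ tC(t)+tC(tC(t))\ =\ 2t+2t^2+5t^3+16t^4+58t^5+\cdots.
\]
The coefficients $1,2,6,21,80,322,\dots$ of $1/(1-P(t))$ are the numbers of vertices of the multiplihedra, as they should be.

\section{A Converse}\label{sec:converse}

Let $\calA$ be a connected graded coalgebra with primitive space $P_\calA$. We recall two standard facts.
\begin{enumerate}
\item[(a)] A linear map $f\colon\calA\to X$ with $f(1)=0$ lifts uniquely to a coalgebra map $\calA\to\Cofree(X)$ whose projection to $X$ is $f$. The lift is graded when $f$ is \citep[Section~1.2]{LV12}.
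\item[(b)] A coalgebra map with source $\calA$ is injective if it is injective on $P_\calA$ \citep[Section~5.3]{Mon93}.
\end{enumerate}
The next lemma is known; compare \citet[Lemma~13]{LeG} for retracts and \citet[Lemma~3.5]{YZ26} for the grading.

\begin{lemma}\label{lem:retract}
Suppose that $\iota\colon\calA\to\Cofree(X)$ and $\rho\colon\Cofree(X)\to\calA$ are coalgebra maps, not necessarily graded, with $\rho\iota=\mathrm{id}$. Then $\calA\simeq\Cofree(P_\calA)$ as graded coalgebras.
\end{lemma}

\begin{proof}
The subspace $P_\calA$ is graded and lies in positive degrees. Lift a graded projection $\calA\to P_\calA$ to $\Phi\colon\calA\to\Cofree(P_\calA)$. This map is the identity on $P_\calA$, so it is injective by (b). The composite of $\iota$ with the projection to $X$ therefore extends along $\Phi$ to a linear map $\Cofree(P_\calA)\to X$, which kills $1$. Lift it to $g\colon\Cofree(P_\calA)\to\Cofree(X)$. Uniqueness in (a) gives $g\Phi=\iota$, so $\rho g$ is a left inverse of $\Phi$. This left inverse is the identity on $P_\calA$, so it too is injective by (b). Hence $\Phi$ is bijective.
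\end{proof}

\begin{theorem}
Let $\calC$ and $\calD$ be connected graded coalgebras. If $\calD\circ\calC$ is cofree, then so are $\calC$ and $\calD$.
\end{theorem}

\begin{proof}
By~\eqref{eq:comp}, the inclusions $c\mapsto1\circ(c)$ and $d\mapsto d\circ(1,\dots,1)$ are coalgebra maps. So are their left inverses, which send $d\circ(c_0,\dots,c_n)$ to $\varepsilon(d)\,c_0$ and to $\varepsilon(c_0)\cdots\varepsilon(c_n)\,d$, respectively. Apply Lemma~\ref{lem:retract} to each pair.
\end{proof}

\begin{thebibliography}{12}

\bibitem[Aguiar and Mahajan(2014)]{AM14}
M.~Aguiar and S.~Mahajan.
On the Hadamard product of Hopf monoids.
\emph{Canad. J. Math.}, 66:481--504, 2014. arXiv:1209.1363.

\bibitem[Aguiar and Sottile(2005)]{AS05}
M.~Aguiar and F.~Sottile.
Structure of the Malvenuto--Reutenauer Hopf algebra of permutations.
\emph{Adv. Math.}, 191:225--275, 2005.

\bibitem[Aguiar and Sottile(2006)]{AS06}
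M.~Aguiar and F.~Sottile.
Structure of the Loday--Ronco Hopf algebra of trees.
\emph{J. Algebra}, 295:473--511, 2006.

\bibitem[Berry et~al.(2016)]{BFRS}
L.~Berry, S.~Forcey, M.~Ronco, and P.~Showers.
Species substitution, graph suspension, and graded Hopf algebras of painted tree polytopes.
arXiv:1608.08546, 2016.

\bibitem[Forcey(2011)]{For11}
S.~Forcey.
Extending the Tamari lattice to some compositions of species.
arXiv:1109.6687, 2011.

\bibitem[Forcey et~al.(2011)]{FLS11}
S.~Forcey, A.~Lauve, and F.~Sottile.
Cofree compositions of coalgebras (extended abstract).
In \emph{FPSAC 2011}, DMTCS Proc. AO, pages 363--374, 2011. arXiv:1011.4305.

\bibitem[Forcey et~al.(2013)]{FLS13}
S.~Forcey, A.~Lauve, and F.~Sottile.
Cofree compositions of coalgebras.
\emph{Ann. Comb.}, 17:105--130, 2013. arXiv:1012.3483.

\bibitem[Le~Grignou(2016)]{LeG}
B.~Le~Grignou.
Homotopy theory of unital algebras.
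arXiv:1612.02254, 2016.

\bibitem[Lepowsky and Wilson(1995)]{LW95}
J.~Lepowsky and R.~L. Wilson.
On Hopf algebras and the elimination theorem for free Lie algebras.
arXiv:q-alg/9505022, 1995.

\bibitem[Loday and Vallette(2012)]{LV12}
J.-L. Loday and B.~Vallette.
\emph{Algebraic Operads}.
Grundlehren Math. Wiss. 346. Springer, 2012.

\bibitem[Montgomery(1993)]{Mon93}
S.~Montgomery.
\emph{Hopf Algebras and Their Actions on Rings}.
CBMS Regional Conference Series in Mathematics 82. American Mathematical Society, 1993.

\bibitem[Yu and Zhou(2026)]{YZ26}
B.-F. Yu and G.-S. Zhou.
A generalization of the Shirshov--Witt theorem.
arXiv:2612.08758, 2026.

\end{thebibliography}

\end{document}
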